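\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\TOWER}{\textsf{TOWER}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\begin{document}

\title{Sharp tower bounds for stream equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boreale and Gorla proved that equality of polynomially defined streams is decidable for the $(F,G)$-products that satisfy two side conditions. We remove both conditions and bound the number of stream elements that have to be compared. For every $(F,G)$-product, with $n$ variables and degree $d$, a tower of $\lfloor (n-1)/2\rfloor$ exponentials with a power of $d$ on top is enough. For the Hadamard and infiltration products over $\R$ or $\C$, this height is optimal for every $n$; the previous bound for these products was Ackermannian. Over $\Q$, we deduce that equivalence is in \TOWER{} for each product. For the Hadamard product, that is for polynomial recursive sequences, we show that it is \EXPSPACE-hard, and \TOWER-complete when some initial values are unknown. Its exact complexity with given rational initial values remains open.
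\end{abstract}

\section{Introduction}

We study for how long two different streams can agree, when both are defined by polynomial stream differential equations. The meaning of such equations depends on how streams are multiplied. Convolution gives algebraic power series, shuffle gives solutions of ordinary differential equations, and the Hadamard product gives orbits of polynomial maps. Boreale and Gorla \cite{BG21} treat all of these as \emph{$(F,G)$-products}. For the products they call well-behaved, they prove that the coalgebraic semantics of polynomials is an algebra homomorphism. If moreover $F\in\langle y_3,y_4\rangle$, they decide stream equality by computing an ascending chain of ideals. Termination comes from Hilbert's basis theorem, with no estimate.

Our first step (Section~\ref{sec:sem}) is a normal form for $(F,G)$-products, which makes both hypotheses unnecessary. The main result (Section~\ref{sec:alg}) is quantitative. Let $N_\pi(n,d)$ be the least $N$ such that a stream defined with the product $\pi$, $n$ variables and degree $d$ is zero as soon as its first $N$ elements are. Write $\exp_h$ for the $h$-fold iterate of $t\mapsto 2^t$. For the Hadamard and infiltration products over $\R$ or $\C$, and for $d>n$, we prove
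\[
\exp_h(d-n+2)\ \le\ N_\pi(n,d)\ \le\ \exp_h\bigl(d^{2n+12}\bigr),
\qquad h=\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor .
\]
An upper bound of the same height holds for every $(F,G)$-product, over every field of characteristic $0$. We then turn to computational complexity (Section~\ref{sec:compl}).

In summary, the contributions are: (1) a classification of all $(F,G)$-products, and a homomorphic semantics for each; (2) a primitive recursive equality test, whose prefix length has the optimal tower height; (3) \EXPSPACE-hardness of equivalence over $\Q$, and \TOWER-completeness of its parametric version. Two longer proofs are placed in the appendix.

\bigskip
\noindent\textbf{Related work}
The closest work is Clemente's \cite{Cle26}. He classifies the product rules that do not mention the stream $x$, over arbitrary alphabets and without requiring an identity. For these rules he removes both hypotheses of \cite{BG21} and gives an Ackermannian upper bound. Section~\ref{sec:sem} is therefore new only for rules that mention $x$, as convolution does.

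For the Hadamard product, our streams are the \emph{polynomial recursive sequences}. Their zeroness problem inherits an Ackermannian upper bound from polynomial automata, where that bound is tight on larger alphabets \cite{BDSW17}. Clemente, Donten-Bury, Mazowiecki and Pilipczuk \cite{CDMP23} prove \PSPACE-hardness, and conjecture that a prefix of elementary length suffices for sequences of rationals. We improve both complexity bounds, and show that the analogue of this conjecture over $\R$ or $\C$ is false.

Novikov and Yakovenko \cite{NY99} bound the time that an orbit of a polynomial map can spend on a hypersurface before leaving it. Their bound is of tower type for dimension-preserving maps and Ackermannian in general; see also \cite[Remark~3]{BMP24}. Ovchinnikov, Pogudin and Scanlon \cite{OPS20} obtain a tower bound for a different question, the consistency of difference equations. Like these works, we argue by induction on dimension and look for periodic components. We need no assumption on the map, and we pay one exponential for every \emph{two} dimensions, which turns out to be the true rate.

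For shuffle and for convolution, bounds much better than our general ones are known \cite{Gab99,Cle20}. Our treatment of the products that resemble these two adapts the multiplicity estimates of Nesterenko \cite{Nes88} and of \cite{NY99}. Our hardness proofs nest bounded counters in the manner of Lipton \cite{Lip76}. Moosbrugger \cite{Moo26} simulates counter machines by polynomial maps to show that positivity is undecidable. His simulation is approximate, whereas zeroness requires an exact one.

\section{Background}

\subsection{Streams and their products}

Throughout, $\K$ is a field of characteristic $0$, and algebras are commutative $\K$-algebras with identity. The vector space of \emph{streams} is $\Sigma=\K^\omega$. A stream $\sigma$ has \emph{output} $o(\sigma)=\sigma(0)$ and \emph{derivative} $\sigma'=(\sigma(1),\sigma(2),\dots)$. Its \emph{order} $\ord\sigma$ is the least $k$ with $\sigma(k)\ne0$, or $\infty$ if there is none. We write $x$ for the stream $(0,1,0,0,\dots)$.

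\begin{definition}[\cite{BG21}]
Let $F\in\K[x,y_1,\dots,y_4]$ and $G\in\K[y_1]$. A product $\pi$ that makes $\Sigma$ an algebra, with identity $1_\pi$, is an \emph{$(F,G)$-product} if $o$ is an algebra homomorphism and
\[
(\sigma\,\pi\,\tau)'=F(x,\sigma,\sigma',\tau,\tau'),\qquad 1_\pi'=G(1_\pi)
\]
for all streams $\sigma,\tau$. Here $F$ and $G$ are evaluated using $\pi$.
\end{definition}

We write $\sigma\tau$ for $\sigma\,\pi\,\tau$ when $\pi$ is understood.

\subsection{Algebraic sets}

Algebraic subsets of affine $n$-space are taken over an algebraically closed field. As usual, $V(\cdot)$ denotes a zero set and $I(\cdot)$ a vanishing ideal. The \emph{degree} of an algebraic set is the sum of the degrees of all its irreducible components, so it bounds their number. We use the following standard facts; see \cite{Hei83} for (D1)--(D3) and \cite{Kol88} for (D4).
\begin{itemize}
\item[(D1)] $\deg(X\cap Y)\le\deg X\cdot\deg Y$.
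\item[(D2)] Let $C$ be irreducible and $f$ a polynomial self-map of degree at most $D$, where $D\ge1$. Then $\overline{f(C)}$ is irreducible, of dimension at most $\dim C$ and degree at most $D^n\deg C$.
\item[(D3)] An irreducible $C$ is the zero set of polynomials of degree at most $\deg C$.
\item[(D4)] If an ideal $I$ is generated in degree at most $D$, where $D\ge3$, and $a$ vanishes on $V(I)$, then $a^{D^n}\in I$.
\item[(D5)] (B\'ezout.) If an ideal $I$ of the polynomial ring $R$ is generated in degree at most $D$, where $D\ge 1$, and $\mathfrak p$ is a minimal prime of $I$, then $R_{\mathfrak p}/IR_{\mathfrak p}$ has length at most $D^n$.
\end{itemize}

\subsection{Towers}

Let $\exp_0(t)=t$ and $\exp_{h+1}(t)=2^{\exp_h(t)}$. Let $\log^*t$ be the least $h$ with $\exp_h(1)\ge t$. A bound is \emph{elementary} if it is at most $\exp_h$ for a fixed $h$. The class \TOWER{} consists of the problems decidable in time $\exp_{e(s)}(1)$, where $s$ is the input size and $e$ is elementary. Completeness for this class refers to reductions computable in elementary time \cite{Sch16}.

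\section{Semantics of polynomials for arbitrary $(F,G)$-products}\label{sec:sem}

In this section we show that every $(F,G)$-product obeys a twisted Leibniz rule, of the kind familiar from Ore extensions. The transition function on polynomials can then be written in closed form.

\begin{definition}[$c$-derivation]
Let $B$ be an algebra and $c\in B$. A \emph{$c$-derivation} is a linear map $\partial:B\to B$ with $\partial1=0$ and
\[
\partial(ab)=\partial a\cdot b+a\cdot\partial b+c\cdot\partial a\cdot\partial b .
\]
\end{definition}

Given a $c$-derivation, put $\varphi=\mathrm{id}+c\,\partial$. Direct expansion shows that $\varphi$ is an algebra endomorphism, and that
\begin{equation}\label{eq:leib}
\partial(ab)=\partial a\cdot b+\varphi(a)\,\partial b .
\end{equation}
By induction on $k$, there are $\lambda_{kj}\in B$ with
\begin{equation}\label{eq:tri}
\varphi^k=\sum_{j\le k}\lambda_{kj}\,\partial^j,
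\qquad \lambda_{kk}=c\,\varphi(c)\cdots\varphi^{k-1}(c).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For a $c$-derivation on $B$ and a homomorphism $\chi:B\to\K$, each set $B_k=\{a:\chi(\partial^ja)=0\text{ for all }j<k\}$ is an ideal.
\item Let $c$ and $P=(P_i)_i$ be polynomials in variables $X=(x_i)_i$. Then
\begin{equation}\label{eq:closed}
\partial a:=\left.\frac{a(X+sP)-a(X)}{s}\right|_{s=c}
\end{equation}
is a $c$-derivation, with $\partial x_i=P_i$ and $\varphi(a)=a(X+cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $k$. If $k\ge1$ and $b\in B_k$, then $\chi(ab)=0$, and $\partial(ab)\in B_{k-1}$ by \eqref{eq:leib}.

(2) The quotient $Q(a)$ in \eqref{eq:closed} is a polynomial in $X$ and $s$, and $Q(ab)=Q(a)b+aQ(b)+sQ(a)Q(b)$.
\end{proof}

\begin{proposition}[normal form]\label{prop:nf}
Let $\pi$ be an $(F,G)$-product. Let $g=G(1)$, and let $c\in\K[x]$ be the coefficient of $y_2y_4$ in $F$. Then $\partial\sigma:=\sigma'-g\sigma$ is a $c(x)$-derivation on streams. Conversely, every pair $(g,c)\in\K\times\K[x]$ arises in this way.
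\end{proposition}

\begin{proof}
Replace $\sigma,\tau$ by $r\sigma,s\tau$ in the product rule, with $r,s\in\K$. Since $\K$ is infinite, we may compare the coefficients of $rs$. So the rule still holds if we keep only the part of $F$ that is bilinear in $(y_1,y_2)$ and $(y_3,y_4)$. Averaging over the exchange of $\sigma$ and $\tau$ gives
\[
\partial(\sigma\tau)=a\,\sigma\tau+b\,(\partial\sigma\cdot\tau+\sigma\cdot\partial\tau)+c(x)\,\partial\sigma\,\partial\tau
\]
for fixed streams $a,b$. We have $\partial1_\pi=0$, so $\sigma=\tau=1_\pi$ gives $a=0$. Taking only $\tau=1_\pi$ gives $\partial\sigma=b\,\partial\sigma$. As $\partial$ is surjective, $b=1_\pi$.

For the converse, take the polynomial ring $B$ with one variable $X_\sigma$ for each stream. Let $o:B\to\K$ send $X_\sigma$ to $\sigma(0)$. Let $\partial$ be the $c(X_x)$-derivation with $\partial X_\sigma=X_{\sigma'}-gX_\sigma$. The linear map $a\mapsto\bigl(o((\partial+g)^ka)\bigr)_{k\ge0}$ sends $X_\sigma$ to $\sigma$, and turns $\partial+g$ into the stream derivative. Its kernel is $\bigcap_kB_k$, an ideal by Lemma~\ref{lem:basic}. Hence $\Sigma$ inherits a product with the required rule.
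\end{proof}

We call $c$ the \emph{twist} of $\pi$, and we set $\deg c=0$ if $c=0$.

\begin{example}
The pair $(g,c)$ is $(0,-x)$ for convolution, $(0,0)$ for shuffle, $(1,1)$ for Hadamard and $(0,1)$ for infiltration. The pairs $(0,(q-1)x)$ and $(0,x^2-x)$ give $\varphi(x)=qx$ and $\varphi(x)=x^2$, the substitutions of $q$-difference equations and of Mahler equations.
\end{example}

Let $\Pol=\K[x_1,\dots,x_n]$. A \emph{system} consists of equations $\dot x_i=p_i$, with $p_i\in\Pol$, and an initial condition $\rho\in\K^n$. If $c$ is not constant, we require that two of the $n$ variables, named $x$ and $\bar x$, have the equations $\dot x=\bar x$, $\dot{\bar x}=0$ and the initial values $0$, $1$. They can always be added, and they make the variable $x$ denote the stream $x$. Thus $c\in\Pol$ in all cases. Define $\partial$ on $\Pol$ by \eqref{eq:closed} with $P_i=p_i-gx_i$, and put
\begin{equation}\label{eq:f}
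\delta=\partial+g,\qquad f=\bigl(x_i+c\,(p_i-gx_i)\bigr)_{1\le i\le n}.
\end{equation}
Then $\varphi(a)=a\circ f$. The coalgebra morphism $\mu:\Pol\to\Sigma$ induced by $\delta$ and $\rho$ is given by $\mu(p)(k)=(\delta^kp)(\rho)$.

\begin{theorem}\label{thm:sem}
For every $(F,G)$-product and every system, $\mu$ is the unique algebra homomorphism with $\mu(x_i)'=\mu(p_i)$ and $\mu(x_i)(0)=\rho_i$ for all $i$. It commutes with $\partial$ and $\varphi$.
\end{theorem}

\begin{proof}
The value $o(\partial^k\sigma)$ is $\sigma(k)$ plus a linear combination of earlier elements of $\sigma$. Hence
\begin{equation}\label{eq:ord}
\ord\sigma=\min\{k:o(\partial^k\sigma)\ne0\}.
\end{equation}
By Lemma~\ref{lem:basic}, the streams of order at least $k$ form an ideal. So the first $k$ elements of a product depend only on the first $k$ elements of the factors. The system therefore has a unique solution in streams, found element by element.

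Let $\nu$ be the homomorphism that sends the variables to this solution. Then $\nu(c)=c(x)$, so the polynomials $a$ with $\nu(\partial a)=\partial\nu(a)$ form a subalgebra. It contains the variables, hence it is $\Pol$. Also $o(\nu(a))=a(\rho)$. It follows that $\nu=\mu$.
\end{proof}

\begin{remark}
The convention in \cite{BG21} is $\dot x=1$. It yields the stream $(0,1,g,g^2,\dots)$, which equals $x$ only when $g=0$; this is why we use $\bar x$. A variable with derivative $1$ is still available as one of the $x_i$. Note also that $\mu(p)$ depends only on $g$, $c$, $p$ and the system, so it does not change when $\K$ is extended.
\end{remark}

\section{Deciding stream equality from a prefix}\label{sec:alg}

Since $\mu$ is linear, equality of two streams reduces to a test of the form $\mu(p)=0$. Let $N_\pi(n,d)$ be the least $N$ such that $\ord\mu(p)\ge N$ implies $\mu(p)=0$, for all systems in $n$ variables with $p,p_1,\dots,p_n$ of degree at most $d$. Any computable upper bound $N$ gives a decision procedure: evaluate $\delta^kp$ at $\rho$ for $k<N$, and answer YES if all values are $0$.

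\begin{definition}[regular and singular products]
A product is \emph{regular} if $o(\varphi^k(c))\ne0$ for all $k\ge0$, and \emph{singular} otherwise.
\end{definition}

Hadamard and infiltration are regular. Every product with $c(0)=0$ is singular, in particular convolution and shuffle.

\begin{theorem}[main theorem]\label{thm:main}
Let $\pi$ be any $(F,G)$-product, with twist $c$. Let $n\ge1$, $d\ge2$ and $h=\lfloor(n-1)/2\rfloor$.
\begin{enumerate}
\item If $\pi$ is regular, then $N_\pi(n,d)\le\exp_h\bigl((d+\deg c)^{2n+12}\bigr)$.
\item If $\pi$ is singular, then $N_\pi(n,d)\le d^{\,\kappa n^n}$, where $\kappa$ depends only on $\pi$.
\item If $c$ is a nonzero constant, $\K$ contains the real algebraic numbers and $d>n$, then $N_\pi(n,d)\ge\exp_h(d-n+2)$.
\end{enumerate}
\end{theorem}

Part (2) is proved in Appendix~\ref{app:sing}. Parts (1) and (3) are statements about orbits. Indeed, for a regular product, \eqref{eq:tri} relates the functionals $o\circ\varphi^k$ and $o\circ\partial^k$ by an invertible triangular matrix. By \eqref{eq:ord} and Theorem~\ref{thm:sem},
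\begin{equation}\label{eq:orbit}
\ord\mu(p)=\min\{k:p(f^k(\rho))\ne0\}.
\end{equation}
The map $f$ has degree at most $d+\deg c$. If $c$ is a nonzero constant, then every polynomial map $f$ of degree at most $d$ occurs: take $p_i=gx_i+(f_i-x_i)/c$.

\subsection{The upper bound}

By \eqref{eq:orbit}, Theorem~\ref{thm:main}(1) follows from the next proposition.

\begin{proposition}\label{prop:orbit}
Let $f$ be a polynomial self-map of $\K^n$ and $p$ a polynomial, both of degree at most $d$, where $d\ge2$. Let $z_k=f^k(z_0)$. If $p(z_k)=0$ for $k<N$ and $p(z_N)\ne0$, then $N<\exp_h(d^{2n+12})$.
\end{proposition}

We may assume that $\K$ is algebraically closed. Put $H=V(p)$. Call an algebraic set $Z$ an \emph{$(L,D)$-checkpoint} if $\deg Z\le D$ and every interval of $L$ consecutive integers in $[0,N-1]$ contains a $k$ with $z_k\in Z$. For instance, $H$ is a $(1,d)$-checkpoint.

\begin{lemma}\label{lem:check}
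Let $Z$ be an $(L,D)$-checkpoint of dimension at most $r$, with $D\ge d$. Then there is an $\bigl(L(D+1),\,4D^2d^{nL}\bigr)$-checkpoint of dimension at most $r-1$. (For $r=0$, this means that it is empty.)
\end{lemma}

\begin{proof}
Let $C$ range over the components of $Z$, let $0\le j\le L$, and let $Y$ be either $H$ or a component of $Z$. Define
\[
Z'=\bigcup\Bigl\{\,\overline{f^j(C)}\cap Y\ :\ f^j(C)\not\subseteq Y\,\Bigr\}.
\]
Each member of the union is a proper closed subset of an irreducible set of dimension at most $r$. So $\dim Z'\le r-1$. By (D1) and (D2),
\[
\deg Z'\le D(D+d)\sum_{j\le L}d^{nj}\le4D^2d^{nL}.
\]

Suppose that the orbit avoids $Z'$ during an interval of $L(D+1)$ integers in $[0,N-1]$. It visits $Z$ at least $D+1$ times in this interval. Let $k_0<\dots<k_D$ be consecutive visits, so that $k_{i+1}-k_i\le L$. Choose a component $C_i$ of $Z$ that contains $z_{k_i}$.

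For $0\le j\le k_{i+1}-k_i$, the point $z_{k_i+j}$ lies in $f^j(C_i)\cap H$ but not in $Z'$. Hence $f^j(C_i)\subseteq H$. In the same way, the point $z_{k_{i+1}}$ shows that $f^{k_{i+1}-k_i}(C_i)\subseteq C_{i+1}$.

Since $Z$ has at most $D$ components, $C_a=C_b$ for some $a<b$. Then all forward images of $C_a$ lie in $H$. This gives $z_N\in H$, a contradiction.
\end{proof}

The new degree is exponential in $L$ but only polynomial in $D$, and the new waiting time is polynomial in both. This is why two applications of the lemma cost only one exponential.

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
Put $(L_0,D_0)=(1,d)$, $L_{k+1}=L_k(D_k+1)$ and $D_{k+1}=4D_k^2d^{nL_k}$. As $p\ne0$, we have $\dim H\le n-1$. After $n$ applications of Lemma~\ref{lem:check}, the empty set is an $(L_n,D_n)$-checkpoint. This means that $N<L_n$.

Let $B_0=d^{n+6}$ and $B_{i+1}=B_i^{4B_i}$. We claim that $L_k,D_k,L_{k+1}\le B_i$ for $k=2i+1$. For $i=0$ we have $D_1=4d^{n+2}$ and $L_1\le L_2\le8d^{n+3}$, as required. For the inductive step, write $B=B_i$ and $u=d^{nB}\le(B/64)^B$. Then
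\[
D_{k+1}\le4B^2u,\quad L_{k+2}\le5B^3u,\quad D_{k+2}\le64B^4u^3,\quad L_{k+3}\le325B^7u^4,
\]
and all of these are at most $B^{4B}$. This proves the claim, so $L_n\le B_h$.

Finally, $B_i\ge128$ gives $B_{i+1}^2=2^{8B_i\log_2B_i}\le2^{B_i^2}$. Hence $B_h^2\le\exp_h(B_0^2)$.
\end{proof}

\subsection{The lower bound}

A \emph{clock of period $T$} consists of a polynomial map $f$, a point $\rho$ and a polynomial $e$, its \emph{flag}, such that $e(f^t(\rho))$ is $1$ when $t\equiv-1\pmod T$ and $0$ otherwise. Time is thus divided into \emph{rounds} of $T$ steps, each ending with a \emph{tick}. The degree of the clock is the maximum of $\deg f$ and $\deg e$.

When the twist is a nonzero constant, \eqref{eq:orbit} shows that a clock of period $T$, with at most $n$ variables and degree at most $d$, forces $N_\pi(n,d)\ge T$. We now exponentiate the period at the price of two variables.

\begin{lemma}\label{lem:clock}
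Let $\K$ contain the real algebraic numbers. A clock of period $T\ge3$ extends to a clock of period $T(2^{T-1}-1)\ge2^T$, with two more variables and degree larger by at most $2$.
\end{lemma}

\begin{proof}
Let $M=2^{T-1}-1$ and $\alpha=2\varpi/M$, where $\varpi=3.14\ldots$ is the circle constant. Add variables $y,a$ with initial values $\cos\alpha$ and $1+\sin\alpha$. Define the polynomials
\[
\hat e=e\cdot\frac{y^2+(a-1)^2-1}{M^2},\qquad s=e\,(a-1)-M\hat e ,
\]
and extend $f$ by
\begin{align*}
y&\ \mapsto\ (1-e)(2y^2-1)+e\,y\cos\alpha-s\sin\alpha,\\
a&\ \mapsto\ (1-e)\,2ya+e+e\,y\sin\alpha+s\cos\alpha .
\end{align*}
The bound on the degree is clear. We show by induction that round $r$, for $r=1,2,\dots$, starts with $(y,a)=(\cos\theta,1+\sin\theta)$, where $\theta=r\alpha$.

During the first $T-1$ steps of the round we have $e=\hat e=s=0$, so the update is $(y,a)\mapsto(2y^2-1,2ya)$. The angles $2^{T-1}\theta$ and $\theta$ differ by $M\theta$, a whole number of turns. At the tick we therefore have
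\[
y=\cos\theta,\qquad a=(1+\sin\theta)\prod_{i=0}^{T-2}2\cos(2^i\theta).
\]
If $M\nmid r$, then $\sin\theta\ne0$ because $M$ is odd. The product telescopes to $\sin(2^{T-1}\theta)/\sin\theta=1$, so $\hat e=0$. If $M\mid r$, then $y=1$ and $a=M+1$, so $\hat e=1$.

In both cases $s=\sin\theta$, and the next values of $y$ and $a$ are $\cos(\theta+\alpha)$ and $1+\sin(\theta+\alpha)$. This completes the induction, and shows that $\hat e$ is the flag of a clock of period $TM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $T=d-2h+1$, so that $T\ge d-n+2\ge3$. Interpolation gives a one-variable clock of degree at most $T-1$ that cycles through $0,\dots,T-1$. Apply Lemma~\ref{lem:clock} $h$ times. The resulting clock has $2h+1\le n$ variables, degree at most $d$ and period at least $\exp_h(T)$.
\end{proof}

\begin{example}
Starting from $T=3$, the successive periods are $9$, $2295$ and $2295\,(2^{2294}-1)$. So there is a nonzero real polynomial recursive sequence, with $7$ variables and degree $8$, whose first $10^{690}$ elements vanish.
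\end{example}

\section{The complexity of stream equivalence}\label{sec:compl}

We now bound the cost of any decision procedure, and not only of those that compare prefixes. It is convenient to describe polynomial maps by programs. A \emph{loop program} has $w$ registers with given initial values, and a body of $\ell$ instructions that is repeated forever. An instruction either applies a polynomial map of degree at most $2$ to the registers, or prints one register.

\begin{lemma}\label{lem:loop}
From a loop program one can build $f$, $p$ and $\rho$, with $w+O(\sqrt\ell)$ variables and degree at most $4$, such that $(p(f^k(\rho)))_{k\ge0}$ lists the printed values in order, interspersed with zeros. Over $\Q$, the construction takes polynomial time.
\end{lemma}

\begin{proof}
Let $u=\lceil\sqrt\ell\,\rceil$, and pad the body to $u(u+1)$ instructions. Let instruction $k$ apply the map $\Phi_k$ to the registers $r$ and print $\psi_k(r)$, with $\psi_k=0$ if it prints nothing. Add variables $s_0,\dots,s_{u-1}$ and $t_0,\dots,t_u$. Each of the two groups starts at $(1,0,\dots,0)$ and is shifted cyclically at every step.

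The product $b_k=s_{k\bmod u}\,t_{k\bmod(u+1)}$ is $1$ at the times congruent to $k$ modulo $u(u+1)$, and $0$ otherwise. Update $r$ to $\sum_kb_k\Phi_k(r)$, and let $p=\sum_kb_k\psi_k(r)$.
\end{proof}

As a first application, the height $n/2$ is also asymptotically correct when the degree is fixed.

\begin{corollary}
Let the twist be a nonzero constant, let $\K$ contain the real algebraic numbers, and fix $d\ge4$. Then $\log^*N_\pi(n,d)=n/2+O(\sqrt n)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}(1). For the lower bound, apply Lemma~\ref{lem:clock} $m$ times, starting from period $3$. One step of the resulting clock can be computed level by level, retaining only the flag of the previous level. This takes $2m+O(1)$ registers and $O(m)$ instructions. Print the last flag. By Lemma~\ref{lem:loop}, $N_\pi(2m+O(\sqrt m),4)\ge\exp_m(3)$.
\end{proof}

Fix a product over $\Q$. The \emph{zeroness problem} asks, given a system and a polynomial $p$, whether $\mu(p)=0$. In the \emph{parametric} problem, each initial value is a rational number or an indeterminate, with repetitions allowed. The question is then whether $\mu(p)=0$ for some complex values of the indeterminates.

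\begin{theorem}\label{thm:compl}
Let $\pi$ be an $(F,G)$-product over $\Q$.
\begin{enumerate}
\item Both problems are in \TOWER. They are decidable in elementary time if $\pi$ is singular, or if the number of variables is fixed.
\item If the twist is a nonzero constant, then zeroness is \EXPSPACE-hard and parametric zeroness is \TOWER-complete, already in degree $4$.
\item For the Hadamard product, there are inputs over $\Q$ of size polynomial in $m$ on which the algorithm of \cite{BG21} performs at least $\exp_m(2)$ iterations.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:compl}. For the hardness results, one round of a clock is used to test a bounded counter for zero. This test serves both to build the next clock and to run a counter machine.

\begin{remark}\label{rem:Q}
We do not prove a tower lower bound on $N_\pi$ over $\Q$. The test in Lemma~\ref{lem:clock} vanishes at exponentially many points while using $O(T)$ arithmetic operations. A polynomial with that many integer roots, computed that cheaply, would contradict the $\tau$-conjecture of Shub and Smale \cite{SS95}. Over $\Q$ our construction only squares the period at each level. Thus the conjecture of \cite{CDMP23} may well be true. By Theorem~\ref{thm:main}(3), any proof of it has to use a property of $\Q$ that fails for the real algebraic numbers.
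\end{remark}

\section{Conclusion}

Stream equality is decidable in \TOWER{} for every $(F,G)$-product over $\Q$, with no side condition. The length of the prefix to be compared is at most a tower of height $\lfloor(n-1)/2\rfloor$, and the Hadamard and infiltration products attain this height over $\R$ and $\C$.

Three questions are left open. The first is the exact complexity of Hadamard zeroness with rational initial values, which lies between \EXPSPACE{} and \TOWER. The second is which regular products with nonconstant twist attain the upper bound. The third is whether the chain of ideals in \cite{BG21} also stabilizes within a tower bound, since our estimate controls only the corresponding zero sets.

\appendix
\section{Remaining proofs}

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{app:sing}

We may assume that $\K$ is algebraically closed. Let $m$ be least with $o(\varphi^m(c))=0$, and put $\chi=o\circ\varphi^m$. For a stream $\sigma$, let
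\[
w(\sigma)=\min\{k:\chi(\partial^k\sigma)\ne0\}.
\]
By \eqref{eq:tri}, $\chi(\partial^k\sigma)=\sum_{j\le m}o(\lambda_{mj})\,o(\partial^{k+j}\sigma)$, and $o(\lambda_{mm})\ne0$. This has two consequences. First, $w(\sigma)=\ord\sigma-m$ whenever $m\le\ord\sigma<\infty$. Second, the map $\sigma\mapsto(\chi(\partial^k\sigma))_k$ is onto $\K^\omega$.

Let $A$ be the quotient of $\Sigma$ by the $\partial$-stable ideal $\{w=\infty\}$. By the second fact, $A$ is complete for the filtration by the ideals $A_k=\{w\ge k\}$, and each $A_k/A_{k+1}$ has dimension $1$. The algebra $A$ depends only on $\pi$, and $c\in A_1$.

For $a\in\Pol$ write $w(a)=w(\mu(a))$, and let $z=f^m(\rho)$. Then $w(a)$ is the least $k$ with $(\partial^ka)(z)\ne0$. It suffices to bound $w(p)$, assuming that it is finite. Put $D=d+\deg c+1$. There are two cases.

\subsubsection*{Case 1: $c$ is nilpotent in $A$}

Let $c^E=0$ in $A$, with $E\ge1$. Define ideals of $\Pol$ by $I_0=\langle c^E,p\rangle$ and $I_{k+1}=I_k+\langle\partial I_k\rangle$. All elements of $I_k$ have $w\ge w(p)-k$, and $\partial^kp\in I_k$. So $z\in V(I_k)$ exactly when $k<w(p)$.

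By \eqref{eq:leib}, if $S$ generates $I_k$, then $S\cup\partial S$ generates $I_{k+1}$. Expanding \eqref{eq:closed} in powers of $s$ shows that $\partial a$ is congruent modulo $c^E$ to a polynomial of degree at most $\deg a+ED$. Hence $I_k$ is generated in degree at most $(k+1)ED$.

Let $\mathfrak p$ be the ideal of a component of $V(I_k)$ through $z$. Then $c\in\mathfrak p$, so $u\notin\mathfrak p$ implies $\varphi(u)\notin\mathfrak p$. Suppose that $I_j$ and $I_{j+1}$ agree after localization at $\mathfrak p$. For $a\in I_{j+1}$, choose $u\notin\mathfrak p$ with $ua\in I_j$. Then
\[
\varphi(u)\,\partial a=\partial(ua)-\partial u\cdot a\in I_{j+1},
\]
so $I_{j+1}$ and $I_{j+2}$ also agree after localization. Thus the localized chain increases strictly until it becomes constant. Its final value is the unit ideal, because $z\notin V(I_{w(p)})$.

By (D5), $I_{k'}\not\subseteq\mathfrak p$ for $k'=k+((k+1)ED)^n$. This holds for every component through $z$, so the dimension at $z$ drops between $V(I_k)$ and $V(I_{k'})$. Moreover, $k'+1\le(2ED(k+1))^n$. Starting from $k=0$, the point $z$ is removed after at most $n$ such steps. Therefore
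\[
w(p)\le(2ED)^{n+n^2+\dots+n^n}\le(2ED)^{2n^n}.
\]

\subsubsection*{Case 2: $c$ is not nilpotent in $A$}

By a \emph{valuation} we mean a map $v:A\to\mathbb N\cup\{\infty\}$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\ge\min(v(a),v(b))$. Put $q=1+\chi(\partial c)$.

\begin{lemma}\label{lem:val}
The map $\varphi$ preserves each $A_k$. There are integers $\ell,b\ge1$, with $b=1$ if $q=0$, and a valuation $v$ that is positive exactly on $A_1$, such that
\[
v(c)<\infty,\qquad v(a)\ge\lfloor w(a)/\ell\rfloor,\qquad v(\varphi^b(a))\ge v(a)\quad\text{for all }a\in A.
\]
\end{lemma}

\begin{proof}
Since $c\in A_1$, the rule for $c$-derivations gives $A_iA_j\subseteq A_{i+j}$, by induction on $i+j$. In particular, $\varphi=\mathrm{id}+c\,\partial$ preserves $A_k$.

Choose $e_k\in A_k$ with $\chi(\partial^ke_k)=1$, and define $\beta_{ij}\in\K$ by $e_ie_j\equiv\beta_{ij}e_{i+j}$ modulo $A_{i+j+1}$. Then $\beta_{i0}=\beta_{0j}=1$. As $c\equiv(q-1)e_1$ modulo $A_2$, the map $\varphi$ acts on $A_i/A_{i+1}$, for $i\ge1$, as the scalar $q_i=1+(q-1)\beta_{1,i-1}$. By \eqref{eq:leib},
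\[
\beta_{ij}=\beta_{i-1,j}+q_i\,\beta_{i,j-1}\qquad(i,j\ge1).
\]
For $i=1$ this gives $\beta_{1j}=1+q+\dots+q^j$. Hence $q_i=q^i$, and $\beta_{ij}$ is the Gaussian binomial coefficient $\binom{i+j}{i}_q$.

If $q=1$, or if $q$ is not a root of unity, then no $\beta_{ij}$ vanishes. In this case take $v=w$ and $\ell=b=1$.

Otherwise $q$ is a root of unity of order $\ell\ge2$. The $q$-Lucas theorem gives $\beta_{i\ell}=\lfloor i/\ell\rfloor+1\ne0$. So, with $s=e_\ell$, we have $w(s^ke_i)=k\ell+i$. By completeness, $A$ is a local ring, free of rank $\ell$ over $\K[[s]]$, and $A_{k\ell}=s^kA$. Also $\varphi$ is an automorphism, since it is bijective on each $A_k/A_{k+1}$.

Choose a minimal prime $\mathfrak q$ of $A$ with $c\notin\mathfrak q$. It does not contain $s$, which is not a zero divisor. So $A/\mathfrak q$ is a domain and a finite extension of $\K[[s]]$. Its integral closure is therefore a discrete valuation ring; let $v$ be its valuation. Then $v(s)\ge1$, which gives $v(a)\ge\lfloor w(a)/\ell\rfloor$ and shows that $v$ is positive exactly on $A_1$. Finally, $A$ has finitely many minimal primes, so some power $\varphi^b$ fixes $\mathfrak q$. It induces an automorphism of the valuation ring, and hence preserves $v$.
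\end{proof}

Pull $v$ back to $\Pol$. Then $v(a)>0$ exactly when $a(z)=0$. For an algebraic set $X$, let $v(X)=\min\{v(a):a\in I(X)\}$. Taking products shows that $v(X)$ is at most the sum of $v(C)$ over the components $C$ of $X$. Together with (D4), this gives the following.
\begin{itemize}
\item[($*$)] Let $X\ne\emptyset$ be the zero set of polynomials of degree at most $u$, where $u\ge3$, all with $v\ge t$. Then $t\le u^n\cdot\deg X\cdot v(C)$ for some component $C$ of $X$.
\end{itemize}
Let $X_0=V(p,\varphi(p),\dots,\varphi^{b-1}(p))$.

\begin{lemma}\label{lem:noninv}
If $C\subseteq X_0$ is irreducible and $v(C)>v(c)$, then $f^b(C)\not\subseteq C$.
\end{lemma}

\begin{proof}
The hypothesis gives $z\in C$ and $c\notin I(C)$. Suppose that $f^b(C)\subseteq C$. Then $\varphi^k(p)\in I(C)$ for all $k$. We show that $\partial^kp\in I(C)$ for all $k$, which contradicts $w(p)<\infty$.

Let $q\ne0$. We have $\varphi(c)=c\,(1+\partial c)$ and $f(z)=z$. So $\varphi^k(c)$ is $c$ times a polynomial whose value at $z$ is $q^k\ne0$. Thus no $\lambda_{kk}$ lies in the prime ideal $I(C)$, and \eqref{eq:tri} gives the claim by induction on $k$.

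If $q=0$, then $b=1$. For $a\in I(C)$ we get $c\,\partial a=\varphi(a)-a\in I(C)$, hence $\partial a\in I(C)$.
\end{proof}

Put $\Delta=D^b$. We may assume $w(p)\ge\ell$, so that $z\in X_0$. The $b$ equations of $X_0$ have degree at most $\Delta$ and valuation at least $\lfloor w(p)/\ell\rfloor$. By (D1) and ($*$), $X_0$ has a component $C_0$ with
\[
\deg C_0\le\Delta^b,\qquad\lfloor w(p)/\ell\rfloor\le\Delta^{n+b}\,v(C_0).
\]
Suppose that $C_i\subseteq X_0$ has been constructed and that $v(C_i)>v(c)$. Let $u_i=\Delta\deg C_i$. By Lemma~\ref{lem:noninv} and (D3), some $a\in I(C_i)$ of degree at most $\deg C_i$ has $\varphi^b(a)\notin I(C_i)$. The set $C_i\cap V(\varphi^b(a))$ is defined by polynomials of degree at most $u_i$ and valuation at least $v(C_i)$. In particular, it contains $z$. Its degree is at most $u_i\deg C_i$. By ($*$), it has a component $C_{i+1}$ with
\[
\dim C_{i+1}<\dim C_i,\qquad u_{i+1}\le u_i^2,\qquad v(C_i)\le u_i^{n+2}\,v(C_{i+1}).
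\]
After at most $n$ steps we must reach $v(C_i)\le v(c)$. Since $u_i\le\Delta^{(b+1)2^i}$,
\[
\lfloor w(p)/\ell\rfloor\le v(c)\,\Delta^{\,n+b+(b+1)(n+2)2^n}.
\]

The constants $m$, $E$, $\ell$, $b$ and $v(c)$ depend only on $\pi$, and $n2^n=O(n^n)$. So both cases give a bound of the form $d^{\,\kappa n^n}$. \qed

\subsection{Proof of Theorem~\ref{thm:compl}}\label{app:compl}

\paragraph{Upper bounds.}
Let $N$ be the bound of Theorem~\ref{thm:main} over $\C$. The polynomials $\delta^kp$, for $k<N$, can be computed in time elementary in $N$ and the input size. For zeroness, evaluate them at $\rho$. For the parametric problem, substitute $\rho$ and test whether the resulting polynomials have a common complex zero, which again takes elementary time \cite{Hei83}. This proves (1).

\paragraph{Counter machines.}
A Turing machine running in space $S$ is simulated by a deterministic counter machine whose counters stay below $2^{O(S)}$ \cite{FMR68}. Consider the problem of deciding whether a counter machine, started with zero counters, ever reaches its accepting state. The input includes $m$ in unary, and comes with a promised bound on the counters. With the bound $2^{2^m}$, the problem is \EXPSPACE-hard under polynomial-time reductions. With the bound $\exp_m(2)$, it is \TOWER-hard. Both classes are closed under complement.

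Suppose that we have a clock with flag $e$, and a \emph{zero test} for each counter. By this we mean a quantity that, at each tick, is $1$ if the counter is zero and $0$ otherwise, provided that the counter changes only at ticks. Store the control state as a unit vector. In both encodings of counters used below, the next configuration $r^+$ is a polynomial in the current configuration $r$, the zero tests and some constant registers. The update $r\leftarrow r+e\,(r^+-r)$ then executes one machine instruction per round. We print the coordinate of the accepting state.

By Lemma~\ref{lem:loop} and \eqref{eq:orbit}, it remains to build clocks and zero tests with loop programs of polynomial size. All updates below are simultaneous. Both constructions start from the clock $e\leftarrow1-e$, with initial value $0$ and period $2$.

\paragraph{Rational initial values.}
We first allow division. Let $e$ be the flag of a clock of period $T$. The register $i$, with initial value $1$ and update $i\leftarrow1+(1-e)i$, runs through $1,\dots,T$ in every round. For an expression $\gamma$, take a register $a$ with initial value $1$, and put
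\begin{equation}\label{eq:acc}
\Pi[\gamma]=a\gamma,\qquad a\leftarrow e+(1-e)\,a\gamma .
\end{equation}
At each tick, $\Pi[\gamma]$ is the product of the $T$ values taken by $\gamma$ during the round. For a counter $y\in\{0,\dots,T\}$, the quantity $\Pi[(i-y)/i]$ is thus a zero test. Similarly, $\Pi[(y-i+1)/i]$ equals $\binom yT$ at a tick, and so tests whether $y=T$.

Now let $y$ start at $1$, and put
\[
\hat e=e\,\Pi[(y-i+1)/i],\qquad y\leftarrow y+e-\hat e\,y .
\]
Then $y$ cycles through $1,\dots,T$, taking one value per round, so $\hat e$ is a flag of period $T^2$. After $m$ levels the period is $2^{2^m}$, which provides the zero tests needed by the machine.

The program divides only by positive integers. To remove division, split it into single arithmetic operations, and store each register as a numerator and a nonzero denominator. Every operation becomes a map of degree at most $2$. Printing numerators, we obtain a stream that is zero exactly when the machine does not accept. This proves \EXPSPACE-hardness.

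\paragraph{Unknown initial values.}
Let $e$ be the flag of a clock of period $T$. Add a constant register $\omega$ whose value is an indeterminate. Add a register $u$, with initial value $\omega$ and update $u\leftarrow e\omega+(1-e)u^2$, and print $e(u+1)$. All these printed values vanish exactly when $\omega^{2^{T-1}}=-1$, that is, when $\omega$ is a root of unity of order $2^T$.

Assume that this holds, and store a counter $k<2^T$ as $y=\omega^k$. Add a register $s$ that starts at the initial value of $y$. Its update is $s\leftarrow e\,y^{\mathrm{new}}+(1-e)s^2$, where $y^{\mathrm{new}}$ is the updated value of $y$. By \eqref{eq:acc}, at each tick
\[
\Pi\Bigl[\frac{1+s}{2}\Bigr]=\prod_{j<T}\frac{1+y^{2^j}}{2}=\frac1{2^T}\sum_{j<2^T}y^j ,
\]
which is $1$ if $y=1$ and $0$ otherwise. This is a zero test.

For the next clock, let $y$ start at $\omega$, with update $y\leftarrow y+e(\omega-1)y$. Then $\hat e=e\,\Pi[(1+s)/2]$ is a flag of period $T2^T$. After $m$ levels, each with its own indeterminate, the period $T_m$ is at least $\exp_m(2)$.

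Run the machine on this last clock, with one further indeterminate $\omega$, checked as above. An increment multiplies the counter register by $\omega$. A decrement multiplies it by another indeterminate $\bar\omega$, and we also print $\omega\bar\omega-1$.

If all printed values vanish, then induction on the level shows that every indeterminate has a value of the intended kind. The simulation is then faithful, so the machine does not accept. Conversely, if the machine does not accept, the intended values make all printed values vanish. This completes the proof of (2).

\paragraph{The chain of ideals.}
The algorithm of \cite{BG21} stops at the first $k$ such that $(\delta^kp)(\rho)\ne0$ or $\delta^kp\in\langle p,\dots,\delta^{k-1}p\rangle$. Take the program for the clock of period $T_m$ just constructed, printing only its flag. Lemma~\ref{lem:loop} gives a Hadamard system and a polynomial $p_0$, both with rational coefficients. Add a variable $t$ that $f$ leaves unchanged, and let $p=t\,p_0$. Run the algorithm with $\rho=0$. Every output is then $0$, so the algorithm stops only at a $k$ for which $\langle p,\dots,\delta^{k-1}p\rangle$ is $\delta$-stable.

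This ideal does not depend on $\rho$. So, for every complex initial condition, $\ord\mu(p)\ge k$ implies $\mu(p)=0$. The intended initial condition, together with $t=1$, gives $T_m-1\le\ord\mu(p)<\infty$. Hence $k\ge T_m\ge\exp_m(2)$, which proves (3). \qed

\end{document}
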